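\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\B}[1]{\dot B^{#1}_{p,1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Non-resistive MHD with large critical data]{Global solutions to a special $2\frac12$-D compressible viscous non-resistive MHD system with large critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

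\begin{abstract}
We consider planar compressible viscous flows with a vertical magnetic field and no resistivity. We prove global existence and uniqueness in the critical Besov spaces $\dot B^{2/p}_{p,1}\times\dot B^{2/p-1}_{p,1}$, $2\le p<4$, for data whose norms in these spaces may be arbitrarily large. It suffices that the energy be small in terms of the pointwise bounds of the density and the field. For infinite energy, it suffices that the momentum be small in the Koch--Tataru space $bmo^{-1}$, together with $L^4$-type and low-frequency conditions. Neither the density nor the field has to be close to a constant. The velocity and the perturbation of the total pressure tend to zero.
\end{abstract}
\maketitle

\section{Introduction and the main results}

A viscous and perfectly conducting gas obeys the non-resistive magnetohydrodynamic (MHD) equations
\begin{equation*}
\left\{\begin{aligned}
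&\partial_t\rho+\dv(\rho\mathbf v)=0,\\
&\rho(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)-L\mathbf v+\nabla(A\rho^\gamma)=(\nabla\times\mathbf B)\times\mathbf B,\\
&\partial_t\mathbf B=\nabla\times(\mathbf v\times\mathbf B),\qquad \dv\mathbf B=0.
\end{aligned}\right.
\end{equation*}
Here $L=\mu\Delta+(\lambda+\mu)\nabla\dv$, $\mu>0$, $\nu=\lambda+2\mu>0$, $A>0$ and $\gamma\ge1$. If $\mathbf v=(u,0)$ and $\mathbf B=(0,0,m)$, and all unknowns depend only on $t$ and $x\in\R^2$, these equations become
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tm+\dv(mu)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-Lu+\nabla\Pi=0,\qquad \Pi=\Pi(\rho,m)=A\rho^\gamma+\tfrac12m^2 .
\end{aligned}\right.
\end{equation}
Our aim is to find out how little smallness is needed to solve \eqref{mhd} globally.

For the barotropic Navier--Stokes equations ($m=0$) there are two classical approaches. The first takes the data small in critical Besov spaces with third index $1$ \cite{D00,CD,CMZ,Has}. The recent papers \cite{GSY,CG} relax the low-frequency hypotheses but keep this smallness. The second, due to Hoff \cite{Hoff}, takes the energy small in terms of a subcritical norm of the velocity. Scaling-invariant smallness conditions in the plane are given in \cite{LS,WW,XZ}. Both approaches rest on a pointwise bound for the density that is uniform down to $t=0$. For homogeneous incompressible fluids, Koch and Tataru \cite{KT} showed that smallness in $BMO^{-1}$ is enough. See \cite{DV,HNS} for related results with variable density, and \cite{Has2} for radial compressible flows.

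For \eqref{mhd}, the first approach was taken by Dong, Wu and Zhai \cite{DWZ} and extended to heat-conducting fluids in \cite{ZZ}. The second was taken by Li, L\"u and Yuan \cite{LLY}, with $\rho$ and $m$ vanishing at infinity. Their threshold depends on $\|u_0\|_{\dot H^\beta}$ for some $\beta>0$, and on moments of the data. For a background field lying in the plane we refer to \cite{WuWu,Zhu}.

As in \cite{DWZ}, the state at infinity is $(\rho,u,m)=(1,0,1)$. We put
\[
a=\rho-1,\qquad b=m-1,\qquad \bar\Pi=A+\tfrac12,\qquad \vp=\Pi-\bar\Pi,\qquad q=\rho u .
\]
Throughout the paper,
\begin{equation}\label{data}
2\le p<4,\qquad (a_0,b_0)\in\B{2/p}(\R^2),\qquad u_0\in\B{2/p-1}(\R^2),\qquad \inf\rho_0>0 .
\end{equation}

\begin{proposition}[Local well-posedness, {\cite[Proposition 1.1]{DWZ}}, after \cite{D14}]\label{local}
Under \eqref{data}, system \eqref{mhd} has a unique maximal solution with
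\[
(a,b)\in C([0,T^*);\B{2/p}),\qquad u\in C([0,T^*);\B{2/p-1})\cap L^1_{loc}([0,T^*);\B{2/p+1}).
\]
\end{proposition}

Fix a radial non-increasing $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and write $z^\ell=\chi(D)z$, $z^h=z-z^\ell$. Let $\mathbb Q=\nabla\Delta^{-1}\dv$ and $\mathbb P=\mathrm{Id}-\mathbb Q$. The hypothesis of \cite[Theorem 1.2]{DWZ} is the smallness of
\begin{equation}\label{X0}
\mathcal X_0=\|(a_0,\mathbb Qu_0,b_0)^\ell\|_{\dot B^0_{2,1}}+\|(a_0,b_0)^h\|_{\B{2/p}}+\|(\mathbb Pu_0,\mathbb Qu_0^h)\|_{\B{2/p-1}} .
\end{equation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$ and use the weaker norms
\[
\|q\|_{bmo^{-1}}=\inf\big(\|f\|_\infty+\|G\|_{BMO}\big),\qquad \|q\|_{W^{-1,4}}=\inf\big(\|f\|_4+\|G\|_4\big),
\]
where the infima are over all decompositions $q=f+\dv G$.

\begin{theorem}[Global well-posedness]\label{main}
For every $M\ge1$ there are $c_0,C>0$, depending only on $M,\mu,\lambda,A,\gamma,\chi$, with the following property. Let the data satisfy \eqref{data} and
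\begin{equation}\label{M}
M^{-1}\le\rho_0\le M,\qquad |m_0|\le M .
\end{equation}
Assume one of the following two conditions:
\begin{itemize}
\item[(i)] $\ep:=\|u_0\|_2+\|\vp_0\|_2+\|\vp_0\|_4\le c_0$;
\item[(ii)] $\|a_0\|_4\le M$ and
\[
\ep:=\|q_0\|_{bmo^{-1}}+\|q_0\|_{W^{-1,4}}+\|\vp_0\|_4+\|(\vp_0,\mathbb Qq_0)^\ell\|_2+\|\mathbb Pq_0^\ell\|_{\dot B^{-1/2}_{4,4}}\le c_0 .
\]
\end{itemize}
Then $T^*=\infty$. With $\underline t=\min(1,t)$ we have, for all $t>0$,
\begin{equation}\label{bound}
\underline t^{1/2}\|u(t)\|_4+\underline t\,\|\nabla u(t)\|_4+\|\vp(t)\|_4\le C\ep,\qquad \underline t\,\|\Pi(t)\|_\infty\le C .
\end{equation}
Moreover $\|u(t)\|_{W^{1,4}}+\|\vp(t)\|_4\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}\label{contain}
If $\mathcal X_0$ is small, then (ii) holds with $M=2$ and $\ep\lesssim\mathcal X_0$. Indeed, $(a_0,b_0)$ is then small in $B^{1/2}_{4,1}\subset L^4\cap L^\infty$, and $\vp_0=\gamma Aa_0+b_0+O(a_0^2+b_0^2)$. Next, $q_0$ is small in $\B{2/p-1}\subset\dot B^{-1/2}_{4,1}$, a space contained in $bmo^{-1}\cap W^{-1,4}\cap\dot B^{-1/2}_{4,4}$. Finally, $\|(a_0u_0)^\ell\|_2\lesssim\|a_0\|_{B^{1/2}_{4,1}}\|u_0\|_{B^{-1/2}_{4,1}}$. So Theorem \ref{main} covers all the data of \cite{DWZ}.
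\end{remark}

\begin{remark}
The threshold does not depend on $p$ or on the norms in \eqref{data}. Every static state $(\rho_0,0,m_0)$ with $\Pi(\rho_0,m_0)=\bar\Pi$ has $\ep=0$. Such states may oscillate on arbitrarily small scales, and their field may vanish or change sign. Since $\|\vp_0\|_4^2\le C\|\vp_0\|_2$, condition (i) says only that the energy is small in terms of $M$.
\end{remark}

The first step is a lower bound for the lifespan that involves no regularity of $\rho_0$ or $m_0$.

\begin{theorem}[Lifespan]\label{life}
For every $M\ge1$ there are $T\in(0,1]$ and $C$, depending only on $M,\mu,\lambda,A,\gamma$, with the following property. If \eqref{data} and \eqref{M} hold, $\vp_0\in L^4$ and $\|q_0\|_{bmo^{-1}}\le T$, then $T^*>T$. Moreover, \eqref{bound} holds on $(0,T]$ with $\ep$ replaced by $\ep_0=\|q_0\|_{W^{-1,4}}+\|\vp_0\|_4$.
\end{theorem}

Theorem 1.2 of \cite{DWZ} also states a time-uniform bound for the norms in \eqref{X0}, together with a bound for $u$ in $L^1(\R^+;\B{2/p+1})$. Theorem \ref{main} contains no such bound. For $p=2$ we do not know whether these norms stay bounded for our large solutions. For $p>2$ the estimate cannot hold in the form stated there, because a slow large-scale shear moves undamped oscillations of $a-b$ across the frequency cut-off.

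\begin{proposition}\label{counter}
Let $2<p<4$ and let $c>0$ be small. Then
\[
\sup_{t\ge0}\|(a,b)^\ell(t)\|_2+\int_0^\infty\|\nabla u\|_\infty\,dt
\]
is not bounded on the set of data with $\mathcal X_0\le c$.
\end{proposition}

From \cite{DWZ} we use only the local theory and the idea of taking $\vp$ as an unknown.

\subsection{Strategy of the proof of Theorem \ref{main}}
For short times $\log\rho$ changes roughly by the high-frequency part of $\nu^{-1}\Delta^{-1}\dv q_0$, which is controlled only in $BMO$. We therefore give up pointwise control of $\rho$ near $t=0$, and control its $L^6$ averages on balls of radius $\sqrt t$ instead.

These averages suffice for a localized form of Hoff's estimates \cite{Hoff}. An energy estimate for $\int_0^tu\,ds$ then gives the Carleson bound of \cite{KT}, without any regularity of $\rho$. From this bound we deduce that the integral of the effective viscous flux along trajectories is small in $BMO$. The John--Nirenberg inequality then returns the averages of $\rho$.

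For large times we use a relative energy (see \cite{FJN}) in which each particle is compared with its own equilibrium. Only $\vp$ is then required to be small. In case (ii) we first subtract an explicit part of infinite energy, in the spirit of \cite{Cal}. The critical regularity is propagated by an argument modelled on Vishik's \cite{Vis}.

Section \ref{s2} collects preliminaries, and Section \ref{s3} contains the local energy estimates. Theorem \ref{life}, Theorem \ref{main} and Proposition \ref{counter} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

Unless we say otherwise, $c$ and $C$ depend only on the parameters listed in Theorem \ref{main}. For $R>0$ and a weight $w$ we set
\[
\av{f}_{r,R}(z)=R^{-2/r}\|f\|_{L^r(B(z,R))},\qquad \|f\|_{r,R}=\sup_z\av f_{r,R}(z),\qquad \|f\|_w^2=\int|f|^2w\,dx .
\]
Note that $\|f\|_{r,R'}\le C\|f\|_{r,R}$ for $R'\ge R$.

\section{Preliminaries}\label{s2}

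Write $\dot f=D_tf=\partial_tf+u\cdot\nabla f$ and $(\nabla u)_{ij}=\partial_ju_i$. Let $\kappa=\min(\mu,\nu)$ and
\[
\A\xi=\kappa\xi+(\nu-\kappa)(\operatorname{tr}\xi)\,\mathrm{Id}+(\mu-\kappa)(\xi-\xi^\top).
\]
Then $\A$ is symmetric, $\A\xi:\xi\ge\kappa|\xi|^2$, and $Lu=\dv(\A\nabla u)$. Put
\[
S=\A\nabla u-\vp\,\mathrm{Id},\quad F=\nu\dv u-\vp,\quad \omega=\partial_1u_2-\partial_2u_1,\quad K=\gamma A\rho^\gamma+m^2 ,
\]
and $\bar K=\gamma A+1$, $\Gamma=\max(\gamma,2)$. Then $\Pi\le K\le\Gamma\Pi$ and
\begin{equation}\label{eq}
\rho\dot u=\dv S=\nabla F+\mu\nabla^\perp\omega,\qquad \dot\vp=-K\dv u .
\end{equation}
If $X(t,y)$ is the flow of $u$ and $\Theta=\log\det DX$, then
\begin{equation}\label{lag}
(\rho,m)\circ X=e^{-\Theta}(\rho_0,m_0),\qquad \nu\partial_t\Theta=(F+\vp)\circ X .
\end{equation}

Let $\cM$ be the Hardy--Littlewood maximal operator and $f^\#$ the sharp maximal function. We use the John--Nirenberg inequality and, for $f\in L^4$, the inequalities
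\begin{equation}\label{FS}
\|f\|_4\le C\|f^\#\|_4,\qquad \|f\|_r\le Cr\|f\|_4^{4/r}\|f\|_{BMO}^{1-4/r}\quad(4\le r<\infty);
\end{equation}
see \cite[Chapter IV]{St} and \cite{KW}. If $f\in W^{1,1}(B)$ is continuous on a ball $B$ and $g=|\nabla f|\mathbf 1_B$, then (see \cite{Haj})
\begin{equation}\label{haj}
|f(x)-f(y)|\le C|x-y|\big(\cM g(x)+\cM g(y)\big),\qquad x,y\in B .
\end{equation}
For the blocks $\dot\Delta_j$, $\dot S_j$, the Chemin--Lerner spaces, and the product and composition laws in Besov spaces, see \cite{BCD}. For a time interval $I$, let $E(I)$ be the space of $v\in C_b(I;\B{2/p-1})$ with $\partial_tv,\nabla^2v\in L^1(I;\B{2/p-1})$.

\begin{lemma}[\cite{D14}; see also {\cite[Theorem 3.1]{DWZ}}]\label{lin}
Let $\rho_0$ be as in \eqref{data} and $I=[0,\tau]$. The problem $\rho_0\partial_tv-Lv=f$, $v(0)=v_0$, has a unique solution in $E(I)$, and
\[
\|v\|_{E(I)}\le C\big(\|v_0\|_{\B{2/p-1}}+\|f\|_{L^1(I;\B{2/p-1})}\big).
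\]
Here $C$ depends on $\rho_0$, $p$ and an upper bound for $\tau$.
\end{lemma}

The next lemma is qualitative. It justifies all the computations with material derivatives below.

\begin{lemma}\label{reg}
The function $\bar u=u\circ X$ belongs to $C^\infty((0,T^*);W^{1,4}\cap C^1_b)$, and $\sqrt t\|u\|_\infty+t\|\nabla u\|_\infty\to0$ as $t\to0$. If $\vp_0\in L^4$, then $\vp\in C([0,T^*);L^4)$.
\end{lemma}

\begin{proof}
We use Angenent's parameter trick \cite{An}. The solution of Proposition \ref{local} is obtained from the case $\theta=1$ of
\[
\rho_0\partial_tv-Lv=(\theta-1)Lv+\dv\big(\theta N_1(Z_v)\nabla v+\theta^2N_2(Z_v,a_0,b_0)\big),\qquad v(0)=\theta u_0 .
\]
Here $Z_v=\int_0^t\nabla v\,ds$, and $N_1,N_2$ are smooth and vanish at the origin.

The space $\B{2/p}$ is an algebra on which smooth functions act smoothly. Consider the set of $v\in E([0,\tau])$ with $\|\nabla v\|_{L^1(\B{2/p})}\le r$. If $r$, and then $\tau$ and $|\theta-1|$, are small, Lemma \ref{lin} shows that the associated fixed point map is a contraction of this set into its interior. The map is smooth in $(v,\theta)$, so its fixed point is a smooth function of $\theta$.

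By uniqueness, the fixed point equals $\theta\bar u(\theta t)$ on $[0,\tau/2]$. Differentiating in $\theta$ gives $(t\partial_t)^k\bar u\in E([0,\tau/2])$ for all $k$. In particular $t\nabla\bar u$ has a limit in $\B{2/p}$ as $t\to0$. This limit is zero because $\nabla\bar u\in L^1(\B{2/p})$. Interpolation then gives $\sqrt t\|u\|_\infty\to0$.

The time $\tau$ is locally uniform with respect to the data, so restarting at later times gives smoothness on $(0,T^*)$. The last claim follows from \eqref{lag}, since $\nabla u\in L^1_{loc}([0,T^*);L^4\cap L^\infty)$.
\end{proof}

\begin{lemma}\label{press}
There is $C_0=C_0(\nu,A,\gamma)$ such that, if $0<h\le1$ and $\int_{t-h}^t|F(s,X(s,y))|\,ds\le1$, then $\Pi(t,X(t,y))\le C_0/h$.
\end{lemma}

\begin{proof}
By \eqref{eq}, $\nu D_t\Pi^{-1}\ge1-\Gamma(\bar\Pi+|F|)\Pi^{-1}$. Integrate from $t-h$ to $t$ and discard the initial value.
\end{proof}

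We turn to the relative energy. For $|\pi|\le\bar\Pi/2$, define $\sigma=\sigma(\rho,m,\pi)>0$ and $H$ by
\[
\Pi(\rho/\sigma,m/\sigma)=\bar\Pi+\pi,\qquad H=\int_1^\sigma\big(\Pi(\rho/r,m/r)-\bar\Pi-\pi\big)\,dr .
\]

\begin{lemma}\label{rel}
With $\tilde\vp=\vp-\pi$ we have
\begin{equation}\label{alg}
|\sigma-1|\le C|\tilde\vp|,\qquad |\tilde\vp-\bar K(\sigma-1)|\le C(|a|+|\vp|+|\pi|)|\tilde\vp| .
\end{equation}
Also $H\approx\tilde\vp^2$, with constants depending on an upper bound for $\Pi$. Given functions $(\pi,v)$, put
\[
\tilde u=u-v,\quad e=\tfrac12\rho|\tilde u|^2+H,\quad g_1=\dot\pi+\bar K\dv v,\quad g_2=\partial_tv-Lv+\nabla\pi .
\]
Then
\begin{multline}\label{re}
\partial_te+\dv\big(eu+\tilde\vp\tilde u-(\A\nabla\tilde u)^\top\tilde u\big)+\A\nabla\tilde u:\nabla\tilde u\\
=-\big(\tilde\vp-\bar K(\sigma-1)\big)\dv v-(\sigma-1)g_1-(g_2+a\,\partial_tv+\rho u\cdot\nabla v)\cdot\tilde u .
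\end{multline}
\end{lemma}

\begin{proof}
Let $\alpha_1=A(\rho/\sigma)^\gamma$ and $\alpha_2=\bar\Pi+\pi-\alpha_1\ge0$. Then
\[
\tilde\vp=\alpha_1(\sigma^\gamma-1)+\alpha_2(\sigma^2-1),
\]
which gives the first inequality. The ratio $\rho/\sigma$ is bounded, so $|\alpha_1-A|\le C(|a|+|\sigma-1|)$. For $\sigma\le2$ the second inequality now follows from Taylor's formula. For $\sigma>2$ it follows from $|\tilde\vp|\ge c$. If $\sigma$ is bounded, then $H\approx\int_1^\sigma(\sigma/r-1)\,dr\approx(\sigma-1)^2\approx\tilde\vp^2$.

Finally, $(\rho\partial_\rho+m\partial_m)H=H+\tilde\vp$ and $\partial_\pi H=1-\sigma$. Hence
\[
\partial_tH+\dv(Hu)=-\tilde\vp\dv u-(\sigma-1)\dot\pi .
\]
Add the scalar product of $\tilde u$ with $\rho D_t\tilde u=L\tilde u-\nabla\tilde\vp-g_2-a\,\partial_tv-\rho u\cdot\nabla v$.
\end{proof}

Put $n=\sigma(\rho,m,0)-1$ and $\rho_*=\rho/(1+n)$. The function $1+n$ is homogeneous of degree one in $(\rho,m)$, so it solves the continuity equation. Thus $D_t\rho_*=0$, and $c\le\rho_*\le C$ by \eqref{M}. Since $|n|\le C|\vp|$, every bounded $f$ with $\dot f=0$ satisfies, for any two times $t,t'$,
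\begin{equation}\label{transp}
\|f(t)\|_4^4\le2\int\big((1+n)f^4\big)(t')\,dx+C\|f\|_\infty^4\|\vp(t)\|_4^4 .
\end{equation}
Taking $f=\rho_*-1=a-\rho_*n$, we obtain
\begin{equation}\label{a4}
\|a(t)\|_4\le C\big(\|a_0\|_4+\|\vp_0\|_4+\|\vp(t)\|_4\big).
\end{equation}

\section{Local energy estimates}\label{s3}

\begin{lemma}\label{hoff}
Let $D\ge1$, $R>0$, $I=[t_*-\frac34R^2,t_*]\subset(0,T^*)$ and $I'=[t_*-\frac12R^2,t_*]$. Assume that on $I$
\begin{equation}\label{D}
\inf_z\av\rho_{1,R}\ge D^{-1},\qquad \|\rho\|_{6,R}+R\|u\|_\infty+R^2\|(\nabla u,K,\vp)\|_{4,R}\le D .
\end{equation}
There are $\eta,C>0$, depending only on $D,\mu,\lambda$, such that the following holds. Let $w_R=R^{-2}e^{-\eta|x|/R}$ and
\begin{align*}
\cH^2&=w_R*\Big(\int_I\rho|u|^2dt+R^3\Big(\int_I\av\vp_{4,R}^4dt\Big)^{1/2}\Big),\\
\cN&=R\av u_{\infty,4R}+R^2\av{\nabla u}_{4,4R}+R^2\av{(F,\omega)}_{\infty,4R}+R^3\av{\nabla(F,\omega)}_{5/2,4R}.
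\end{align*}
Then at every $z\in\R^2$
\begin{gather}
\Big(R^{-2}\int_{I'}\cN^4dt\Big)^{1/4}+R^3\sup_{I'}\av{\sqrt\rho\,\dot u}_{2,R}+R^3\Big(\int_{I'}\av{\nabla\dot u}_{2,R}^2dt\Big)^{1/2}\le C\cH,\label{H1}\\
R\av{u(t)}_{\infty,R}+R^2\av{\nabla u(t)}_{4,R}\le C\cH+CR^2\av{\vp(t)}_{4,2R}\qquad(t\in I').\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
We use only \eqref{eq} and the continuity equation. These are invariant under
\[
(\rho,u,\vp,K)\mapsto(\rho,Ru,R^2\vp,R^2K)(R^2t,Rx).
\]
So we may take $R=1$, $z=0$, $I=[0,\frac34]$ and $w=w_1$, with $\eta\le1$.

Let $B$ be a unit ball. The mean $f_B$ of a function $f$ satisfies
\[
|f_B|\,\|\sqrt\rho\|_{L^2(B)}\le\|\sqrt\rho f\|_{L^2(B)}+\|\sqrt\rho\|_{L^4(B)}\|f-f_B\|_{L^4(B)} .
\]
This and the interior estimate for $Lu=\rho\dot u+\nabla\vp$, in which $\|\rho\dot u\|_{L^{4/3}(2B)}\le C\|\sqrt\rho\,\dot u\|_{L^2(2B)}$, give
\begin{align}
\|f\|_{L^2(B)}&\le C\|(\sqrt\rho f,\nabla f)\|_{L^2(B)},\label{poin}\\
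\|\nabla u\|_{L^4(B)}&\le C\big(\|(\sqrt\rho\,\dot u,\nabla u)\|_{L^2(2B)}+\|\vp\|_{L^4(2B)}\big).\label{ell}
\end{align}
Put
\begin{gather*}
e_0=\|\sqrt\rho\,u\|_w^2,\qquad e_1=\int S:\A^{-1}S\,w\,dx,\qquad e_2=\|\sqrt\rho\,\dot u\|_w^2,\\
h=\|\av\vp_{4,1}\|_w^2,\qquad g=\|\nabla u\|_w^2+h .
\end{gather*}
Differentiating \eqref{eq} along the flow gives
\[
\dot S=\A\nabla\dot u+\mathcal R_1,\qquad \rho D_t\dot u=\dv(\A\nabla\dot u+\mathcal R_2),
\]
where $\mathcal R_1=K\dv u\,\mathrm{Id}-\A(\nabla u\nabla u)$ and $\mathcal R_2=\mathcal R_1+S\dv u-S\nabla u^\top$. Each of $|\mathcal R_1|$, $|\mathcal R_2|$ and $|S||\nabla u|$ is at most $C(|\nabla u|+K+|\vp|)|\nabla u|$. H\"older's inequality on unit balls, \eqref{D} and \eqref{ell} therefore give
\[
\|(\mathcal R_1,\mathcal R_2,|S||\nabla u|)\|_w^2\le C\|\av{\nabla u}_{4,1}\|_w^2\le C(e_2+g).
\]

Test the equations for $u$ and $\dot u$ with $uw$ and $\dot uw$ respectively. Since $|\nabla w|\le\eta w$, the unweighted terms $\|u\|_w^2$ and $\|\dot u\|_w^2$ come with a factor $\eta$. For small $\eta$ they are handled by \eqref{poin}, and we get
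\begin{equation}\label{e02}
e_0'+\kappa\|\nabla u\|_w^2\le C(e_0+h),\qquad e_2'+\kappa\|\nabla\dot u\|_w^2\le C(e_2+g).
\end{equation}
Next, $\int S:\nabla\dot u\,w=-e_2-\int S:(\dot u\otimes\nabla w)$ and $\|S\|_w^2\le Cg$. The equation for $\dot S$ and \eqref{poin} give
\begin{equation}\label{e1}
e_1'+e_2\le Cg+C\sqrt g\,\|\nabla\dot u\|_w .
\end{equation}

We have $\int_I(e_0+h)\,dt\le C\cH^2$. Multiplying the first inequality of \eqref{e02} by $t$ gives $\sup_Ite_0+\int_Itg\,dt\le C\cH^2$. Now multiply \eqref{e1} by $t^2$ and the second inequality of \eqref{e02} by $\theta t^3$, with $\theta$ small. By Young's inequality,
\[
(t^2e_1+\theta t^3e_2)'+\tfrac12\theta\kappa t^3\|\nabla\dot u\|_w^2\le Ctg .
\]
Hence
\[
\sup_{I'}(e_0+e_1+e_2)+\int_{I'}\|\nabla\dot u\|_w^2dt\le C\cH^2 .
\]

Let $B_r=B(0,r)$. By \eqref{poin} and \eqref{ell}, $\|u(t)\|_{W^{1,4}(B_r)}\le C_r(\cH+\|\vp(t)\|_{L^4(B_{2r})})$ for $r\ge1$ and $t\in I'$. This contains \eqref{H2}. Finally, $\nabla F+\mu\nabla^\perp\omega=\rho\dot u$ is a Cauchy--Riemann system, so
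\begin{align*}
\|(F,\omega)\|_{W^{1,5/2}(B_4)}&\le C\|(F,\omega)\|_{L^2(B_5)}+C\|\rho\dot u\|_{L^{5/2}(B_5)},\\
\|\rho\dot u\|_{L^{5/2}(B_5)}&\le\|\rho\|_{L^6(B_5)}^{3/4}\|\sqrt\rho\,\dot u\|_{L^2(B_5)}^{1/2}\|\dot u\|_{L^{20}(B_5)}^{1/2}.
\end{align*}
As $H^1(B_5)\subset L^{20}(B_5)$, the right-hand sides are at most $C\cH$ in $L^4(I')$. This proves \eqref{H1}.
\end{proof}

We shall use that $\cH(z)\le C\cH(z')$ for $|z-z'|\le R$, and that $W^{1,5/2}\subset C^{1/5}$.

\section{The proof of Theorem \ref{life}}\label{s4}

Put
\[
U=\int_0^tu\,ds,\qquad Z=\int_0^t\rho|u|^2ds,\qquad \Xi(t,y)=\frac1\nu\int_0^tF(s,X(s,y))\,ds .
\]
We shall choose first $\delta\le\frac18$ and then $T$. Let $T_1\le T$ with $T_1<T^*$, and assume that for $0<t\le T_1$
\begin{equation}\label{boot}
\sqrt t\|u\|_\infty+t\|\nabla u\|_{4,\sqrt t}+\|(\nabla U,Z)\|_{2,\sqrt t}\le\delta,\qquad \sup_z\frac1{4\pi t}\int_{B(z,2\sqrt t)}e^{-4\Gamma\Theta}dy\le2 .
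\end{equation}
By Lemma \ref{reg}, these quantities are continuous in $t$, and \eqref{boot} holds for small $T_1$. The constants in Subsections \ref{s41}--\ref{s43} do not depend on $\delta$, $T$ or $T_1$.

By \eqref{boot}, $|X(t,y)-y|\le\sqrt t/4$. So for $R\ge\sqrt t$,
\[
X(t,B(z,R/2))\subset B(z,R)\subset X(t,B(z,2R)),
\]
and in particular $\av\rho_{1,R}\ge c$. Where $\Theta\ge0$, the functions $\rho\circ X$ and $K\circ X$ are bounded. Elsewhere $(\rho^6+K^4)\circ X\,e^\Theta\le Ce^{-4\Gamma\Theta}$. Hence
\begin{equation}\label{avg}
\|\rho(t)\|_{6,\sqrt t}+\|(K,\vp)(t)\|_{4,\sqrt t}\le C .
\end{equation}
Thus Lemma \ref{hoff} applies with $t_*=R^2=\tau$ for every $\tau\le T_1$, with $D$ depending only on $M$. We denote the corresponding functions by $\cH_\tau$ and $\cN_\tau$.

\subsection{The Carleson estimate}\label{s41}
Let $W=W_{\tau,z}=\tau^{-1}(1+|x-z|/\sqrt\tau)^{-4}$ and
\[
\cD_\tau(z)=\inf_{q_0=f+\dv G}\big(\sqrt\tau\|f\|_W+\|G\|_W\big)+\tau^{3/4}\Big(\int_0^\tau\!\!\int\vp^4W\,dx\,dt\Big)^{1/4}.
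\]
We may subtract from $G$ its mean over $B(z,\sqrt\tau)$. So \eqref{avg} and the hypothesis on $q_0$ give $\cD_\tau\le CT$.

\begin{lemma}\label{carl}
If $\delta$ is small enough, then for $\tau\le T_1$ and $z\in\R^2$
\[
\cH_\tau(z)^2+\sum_{k\ge0}\|\cH_{2^{-k}\tau}\|_W^2+\int Z(\tau)W\,dx+\|(\nabla U,Z)(\tau)\|_W^2\le C\cD_\tau(z)^2 .
\]
\end{lemma}

\begin{proof}
Fix a decomposition $q_0=f+\dv G$, and let $\cD$ be the corresponding value of the expression defining $\cD_\tau(z)$. For $t\le\tau$ put $t_k=2^{-k}t$, $R_k=\sqrt{t_k}$, and
\[
y(t)=\int Z(t)W\,dx+\sup_{s\le t}\|\nabla U(s)\|_W^2+\cD^2 .
\]
We have $w_{R_k}*W\le CW$, and the intervals $[t_k/4,t_k]$ have bounded overlap. Using the Cauchy--Schwarz inequality for the pressure term, we get
\begin{equation}\label{sumH}
\sum_k\|\cH_{t_k}\|_W^2\le C\int Z(t)W\,dx+C\sum_kt_k^{3/2}\Big(\int_0^\tau\!\!\int\vp^4W\Big)^{1/2}\le Cy(t).
\end{equation}
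For any function $g$ and $s\in[t_{k+1},t_k]$,
\[
\int|g||u|^2W\le C\int\av g_{1,R_k}\av u_{\infty,R_k}^2W\le C\|g\|_{1,\sqrt s}\;t_k^{-1}\|\cN_{t_k}(s)\|_W^2 .
\]
By \eqref{H1} and \eqref{sumH} it follows that
\[
\int_0^t\!\!\int|g||u|^2W\le Cy(t)\sup_{s\le t}\|g(s)\|_{1,\sqrt s}.
\]
Take $g=1$, $g=\rho|\nabla U|$ and $g=\rho Z$, and note that $\partial_tZ^2=2\rho|u|^2Z$. By \eqref{boot} and \eqref{avg},
\begin{equation}\label{three}
\int_0^t\|u\|_W^2ds\le Cy(t),\qquad \int_0^t\!\!\int\rho|u|^2|\nabla U|W+\|Z(t)\|_W^2\le C\delta y(t).
\end{equation}

Integrating the momentum equation in time gives
\[
\rho u=f+\dv(\A\nabla U+\tilde G),\qquad \tilde G=G-\int_0^t(\rho u\otimes u+\vp\,\mathrm{Id})\,ds .
\]
Here $\int_0^\tau\|\vp\|_Wds\le C\cD$. So \eqref{three} gives $\|\tilde G(s)\|_W\le C(\cD+\sqrt{\delta y(t)})$ for $s\le t$. Test the equation with $uW=W\partial_tU$ and integrate by parts in time:
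\begin{multline*}
\int\Big(Z+\big(\tfrac12\A\nabla U+\tilde G\big):\nabla U\Big)(t)\,W\,dx\\
=\int_0^t\!\!\int\Big(f\cdot u\,W-(\rho u\otimes u+\vp\,\mathrm{Id}):\nabla U\,W-(\A\nabla U+\tilde G):(u\otimes\nabla W)\Big).
\end{multline*}
Since $|\nabla W|\le4W/\sqrt\tau$, we deduce from \eqref{three} that
\[
y(t)\le C\sqrt{y(t)}\Big(\cD+\sqrt{\delta y(t)}+\Big(\frac1\tau\int_0^ty\,ds\Big)^{1/2}\Big).
\]
For small $\delta$, Gronwall's lemma gives $y(\tau)\le C\cD^2$. We conclude by \eqref{sumH}, \eqref{three} and $\cH_\tau(z)\le C\|\cH_\tau\|_W$.
\end{proof}

We now fix $\delta$. By Lemma \ref{carl}, \eqref{H2} and \eqref{avg}, the first quantity in \eqref{boot} is at most $CT$. This is less than $\delta/2$ for small $T$.

\subsection{The Jacobian}\label{s42}
Fix $\tau\le T_1$ and put $\cD^*=\sup_{t\le\tau}\cD_t$, so that $\cD^*\le CT$.

\begin{lemma}\label{jac}
If $T$ is small, then for $0<t\le\tau$ and $|y-z|\le\sqrt t$,
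\begin{gather}
\av{\Xi(t)}_{1,\sqrt t}(z)\le C\cD^*(z),\label{JA}\\
\big|\big(\Xi(\tau)-\Xi(t)\big)(y)-\big(\Xi(\tau)-\Xi(t)\big)(z)\big|\le C\cD^*(z).\label{JB}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{JA}, let $W=W_{t,z}$, $t_k=2^{-k}t$, $R_k=\sqrt{t_k}$ and $h_k=\|\cH_{t_k}\|_W$. We have
\[
\Xi(t)=\dv U(t)-\frac1\nu\int_0^t\vp\,ds+\frac1\nu\int_0^t(F\circ X-F)\,ds .
\]
The first two terms are at most $C\cD_t(z)$ in $\|\cdot\|_W$. We show that the third is quadratic.

Let $s\in[t_{k+1},t_k]$. By \eqref{H1},
\[
|X(s,y)-y|\le Cd_k(y),\qquad d_k=\sum_{i\ge k}R_i\cH_{t_i}.
\]
Apply \eqref{haj} to $F(s)$ on $B(x,4R_k)$, with $g=|\nabla F|\mathbf 1_{B(x,4R_k)}$. The Jacobian of $X^{-1}$ is at most $M\rho$. So H\"older's inequality, \eqref{avg} and the maximal theorem in $L^{5/2}$ give
\[
\av{(\cM g)\circ X+\cM g}_{2,R_k}(x)\le CR_k^{-3}\cN_{t_k}(s,x).
\]
Therefore
\[
\av{F\circ X-F}_{1,R_k}(x)\le CR_k^{-3}\cN_{t_k}(s,x)\av{d_k}_{2,R_k}(x).
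\]
Multiply by $W(x)$, integrate in $x$ and $s$, and sum over $k$. By \eqref{H1} and Lemma \ref{carl},
\[
\int_0^t\!\!\int|F\circ X-F|\,W\le C\sum_{k}\sum_{i\ge k}2^{(k-i)/2}h_kh_i\le C\sum_kh_k^2\le C\cD_t(z)^2 .
\]
This proves \eqref{JA}.

For \eqref{JB}, let $d(s)=|X(s,y)-X(s,z)|$ for $t\le s\le\tau$. Put $\tau_k=2^{-k}\tau$, and $N(s)=\cN_{\tau_k}(s,z)/s$ on $(\tau_{k+1},\tau_k]$. By \eqref{H1} and Lemma \ref{carl},
\begin{equation}\label{Nint}
\int_{\tau_{k+1}}^{\tau_k}N\,ds\le C\cD^*(z)\le CT .
\end{equation}
For $s\ge t$ in this interval and $R=\sqrt{\tau_k}$, both trajectories lie in $B(z,2R)$. The field $u'=\nu^{-1}\nabla\Delta^{-1}(\vp\mathbf 1_{B(z,4R)})$ is bounded by $CR$, by \eqref{avg}. In $B(z,4R)$ the field $u-u'$ has divergence $F/\nu$ and curl $\omega$. Schauder's estimate gives $|\nabla(u-u')|\le C(N+1)$ on $B(z,2R)$. Hence
\[
d'\le CNd+C\sqrt s .
\]
For small $T$, \eqref{Nint} gives $\exp(C\int_{s'}^sN)\le C(s/s')^{1/4}$. It follows that $d(s)/\sqrt s\le C((t/s)^{1/4}+s)$. By the H\"older continuity of $F$, the left side of \eqref{JB} is at most
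\[
C\int_t^\tau N(s)\big((t/s)^{1/4}+s\big)^{1/5}ds .
\]
By \eqref{Nint} this is bounded by $C\cD^*(z)$.
\end{proof}

By Lemma \ref{jac} with $t=r^2$, the mean oscillation of $\Xi(\tau)$ on $B(z,r)$ is at most $C\cD^*(z)$ when $r\le\sqrt\tau$. When $r>\sqrt\tau$, averaging \eqref{JA} shows that the mean of $|\Xi(\tau)|$ on $B(z,r)$ is at most $C\cM\cD^*(z)$. Thus
\begin{equation}\label{sharp}
\Xi(\tau)^\#\le C\cM\cD^*\le CT .
\end{equation}
Since $\vp\ge-\bar\Pi$, we have $\Theta\ge\Xi-CT$. By the John--Nirenberg inequality, the second quantity in \eqref{boot} is at most $3/2$ for small $T$. By continuity, \eqref{boot} holds for all $t\le T$ with $t<T^*$. Lemma \ref{press} with $h=t/2$ and \eqref{Nint} also give
\begin{equation}\label{Pi}
\|\Pi(t)\|_\infty\le2C_0/t .
\end{equation}

\subsection{Estimates in $L^4$}\label{s43}
Let $\Phi=\ep_0+\tau\sup_{t\le\tau}\|\vp(t)\|_4$. For a decomposition of $q_0$ with $f,G\in L^4$, the first part of $\cD_t$ is at most $C(\cM(|f|^2+|G|^2))^{1/2}$. We bound the supremum in $t$ of the second part by its sum over $t=2^{-k}\tau$. This gives $\|\cD^*\|_4\le C\Phi$. We know that $\Xi(\tau)\in L^4$, so \eqref{FS} and \eqref{sharp} give
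\[
\|\Xi(\tau)\|_r\le Cr\Phi^{4/r}T^{1-4/r}\qquad(4\le r<\infty).
\]

Fix $z$, and let $t\in[0,\tau]$ be the last zero of $\Theta(\cdot,z)$. By \eqref{lag}, $\vp\circ X-\vp_0$ and $\Theta$ have opposite signs. Together with Lemma \ref{jac}, this gives
\[
|\Theta(\tau,z)|\le|\Xi(\tau,z)-\Xi(t,z)|+C\tau|\vp_0(z)|\le C\big(\cM\Xi(\tau)+\cD^*+\tau|\vp_0|\big)(z).
\]
So $\Theta(\tau)$ obeys the same $L^r$ bounds as $\Xi(\tau)$. For small $T$,
\[
\int|\Theta|^4e^{4\Gamma|\Theta|}dy\le\sum_{k\ge0}\frac{(4\Gamma)^k}{k!}\big(C(k+4)\big)^{k+4}\Phi^4T^k\le C\Phi^4 .
\]
By \eqref{lag}, $|\vp\circ X|e^{\Theta/4}\le C(|\vp_0|+|\Theta|e^{\Gamma|\Theta|})$. Hence $\|\vp(\tau)\|_4\le C\Phi$. For small $T$ we can absorb the second term of $\Phi$. With Lemma \ref{carl} and \eqref{H2} we obtain
\begin{equation}\label{L4}
\|\vp(\tau)\|_4+\|\cD_\tau\|_4+\|\cH_\tau\|_4+\sqrt\tau\|u(\tau)\|_4+\tau\|\nabla u(\tau)\|_4\le C\ep_0 .
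\end{equation}
We now fix $T$. In view of \eqref{Pi} and \eqref{L4}, the next lemma excludes $T^*\le T$ and completes the proof of Theorem \ref{life}.

\subsection{Continuation in the critical spaces}

\begin{lemma}\label{cont}
Suppose that Lemma \ref{hoff} applies for all $t_*$ close to $T^*$, and that $D$, $R$, $R^{-1}$, $\|\cH\|_4$, $\|\vp(t_*)\|_4$ and $\|\Pi(t_*)\|_\infty$ stay bounded as $t_*\uparrow T^*$. Then $T^*=\infty$.
\end{lemma}

\begin{proof}
Assume $T^*<\infty$. In this proof the constants may depend on the solution and on $p$. Take $L^4$ norms in $z$ in \eqref{H1} and \eqref{H2}. On some interval $I=[t_0,T^*)$ we get
\[
u\in L^\infty(I;W^{1,4}),\qquad (F,\omega)\in L^4(I;C^{1/5}(\R^2)).
\]
Thus $\dv u\in L^1(I;L^\infty)$, and $\rho$, $\rho^{-1}$, $m$ are bounded. Let $\|g\|_Y$ be the $L^4_z$ norm of $\|g\|_{H^{1/2}(B(z,1))}$. Interpolating between the last two terms of \eqref{H1} gives $\dot u\in L^4(I;Y)$.

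\smallskip
\textbf{Step 1.} We show that $V(t)=\int_{t_0}^t\|\nabla u\|_\infty ds$ is bounded. Start the flow at $t_0$. Let $\zeta=(\rho,m)(t_0)$ and $\zeta_k=\dot S_k\zeta$ for $k\ge k_0$, where $k_0\ge0$ is so large that the first component of $\zeta_k$ is bounded away from zero. Define $\Theta_k$ and $\vp_k$ by
\[
\nu\partial_t\Theta_k=(F+\vp_k)\circ X,\qquad \vp_k\circ X=\Pi(e^{-\Theta_k}\zeta_k)-\bar\Pi,\qquad \Theta_k(t_0)=0 .
\]
The $\Theta_k$ are uniformly bounded, because $\vp_k\ge-\bar\Pi$ everywhere and $\vp_k\circ X\le C$ where $\Theta_k\ge0$. They depend in a Lipschitz way on $\zeta_k(y)$ and on $F\circ X(\cdot,y)\in L^1(I)$. In particular, $\vp_k\to\vp$ uniformly.

The sequence
\[
c_k=2^{-k/5}+\sum_{i\ge0}2^{-|k-i|/5}2^{2i/p}\|\dot\Delta_i\zeta\|_p
\]
is summable, and $\|\zeta_k\|_{C^{1/5}}\le C2^{k/5}c_k$. The maps $X^{\pm1}$ have bounded Jacobians and Lipschitz constants at most $e^V$. So $\psi_k=\vp_{k+1}-\vp_k$ satisfies
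\[
\|\psi_k\|_p\le C2^{-2k/p}c_k,\qquad \|\psi_k\|_\infty\le Cc_k,\qquad \|(\vp_k,\psi_k)\|_{C^{1/5}}\le Ce^{V}2^{k/5}c_k .
\]
By Bernstein's inequality,
\[
\sum_i\|\dot\Delta_i\psi_k\|_\infty\le Cc_k\sum_i\min\big(2^{2(i-k)/p},1,e^V2^{(k-i)/5}\big)\le Cc_k(1+V).
\]
In the same way $\sum_{i\ge0}\|\dot\Delta_i\vp_{k_0}\|_\infty\le C(1+V)$. Consequently
\[
V'\le C\Big(\|u\|_4+\|(F,\omega)\|_{C^{1/5}}+\sum_{i\ge0}\|\dot\Delta_i\vp\|_\infty\Big)\le C\big(1+\|(F,\omega)\|_{C^{1/5}}+V\big),
\]
and $V$ is bounded.

\smallskip
\textbf{Step 2.} We bound $\mathcal U(t)=1+\|u\|_{E([t_0,t])}$. Bony's decomposition gives
\[
\sum_j2^{2j/p}\|[\dot\Delta_j,u\cdot\nabla]f\|_p+\|f\dv u\|_{\B{2/p}}\le C\big(\|\nabla u\|_\infty\|f\|_{\B{2/p}}+\|f\|_\infty\|\nabla u\|_{\B{2/p}}\big).
\]
By Step 1 and the continuity equations,
\begin{equation}\label{ab}
\|(a,b)\|_{\widetilde L^\infty(t_0,t;\B{2/p})}\le C\mathcal U(t).
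\end{equation}
Let $\tilde\rho=\rho-\rho(t_0)=-\dv\int_{t_0}^t\rho u\,dt'$ and $s=\frac1p+\frac14\in(\frac12,\frac2p)$. Then $\|\tilde\rho^\ell\|_p\le C\int_{t_0}^t\|u\|_p\,dt'\le C\mathcal U$. With \eqref{ab} this gives $\|\tilde\rho\|_{B^s_{p,1}}\le C\mathcal U$.

We claim that
\[
\|fg\|_{\B{2/p-1}}\le C\|f\|_{B^s_{p,1}}\|g\|_Y .
\]
Note that $Y\subset L^4$. For the low frequencies, use $\|fg\|_{1/s}\le\|f\|_p\|g\|_4$ and $1/s<2$. For the high frequencies with $p>2$, use $\|fg\|_p\le\|f\|_{4p/(4-p)}\|g\|_4$. For the high frequencies with $p=2$, use the product law $H^{3/4}\times H^{1/2}\to H^{1/4}$ on unit balls and sum the squares. This proves the claim.

Now apply Lemma \ref{lin} to
\[
\rho(t_0)\partial_tu-Lu=-\tilde\rho\,\dot u-\rho(t_0)\,u\cdot\nabla u-\nabla\vp .
\]
We have $\|u\|_Y\le C$, and $\|\nabla u\|_{B^s_{p,1}}\le\theta\|u\|_{\B{2/p+1}}+C_\theta\|u\|_{\B{2/p-1}}$ for every $\theta>0$. Also $\|\nabla\vp\|_{\B{2/p-1}}\le C\mathcal U$ by \eqref{ab}. Therefore
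\[
\mathcal U(t)\le C+C\int_{t_0}^t(1+\|\dot u\|_Y)\,\mathcal U\,dt',
\]
and $\mathcal U$ is bounded.

Hence $u(t)$ converges in $\B{2/p-1}$ as $t\uparrow T^*$. Each dyadic block of $(a,b)$ converges in $L^p$, so by \eqref{ab} the pair $(a,b)$ converges in $\B{2/p}$. The limit satisfies \eqref{data}, and Proposition \ref{local} extends the solution beyond $T^*$. This is a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s5}

If $\ep=0$ the solution is static, so let $\ep>0$. Since $L^2\subset bmo^{-1}\cap W^{-1,4}$, Theorem \ref{life} applies in both cases when $c_0$ is small, and $\ep_0\le C\ep$. From now on constants may depend on the fixed time $T$, and $R=\sqrt T$. Let $T\le T_2<T^*$, and assume that on $[T/4,T_2]$
\begin{equation}\label{boot2}
\|u\|_{W^{1,4}}+\|\vp\|_4\le\sqrt\ep,\qquad \Pi\le9C_0/T .
\end{equation}
For $T_2=T$ this holds with strict inequalities, by \eqref{Pi} and \eqref{L4}.

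Under \eqref{boot2}, $\rho$ and $K$ are bounded, and $\rho=\rho_*(1+n)\ge c-C|\vp|$. So \eqref{D} holds for $T\le t_*\le T_2$, and \eqref{poin} gives
\begin{equation}\label{poin2}
\|f\|_2\le C\big(\|\sqrt\rho f\|_2+\|\nabla f\|_2\big).
\end{equation}
In case (ii) we also have $\|a\|_4\le C$ on $[0,T_2]$, by \eqref{a4}.

We shall compare $(\vp,u)$ with a pair $(\pi,v)$. In case (i) we take $(\pi,v)=0$. The next two subsections construct the pair in case (ii).

\subsection{Low-frequency estimates}
Let $v_0=e^{\mu t\Delta}\mathbb Pq_0^\ell$. The heat characterization of Besov spaces gives, for $j\le2$,
\begin{equation}\label{v0}
\|v_0\|_{L^4(\R^+\times\R^2)}+t^{\frac14+\frac j2}\|\nabla^jv_0\|_4+t\|\nabla v_0\|_\infty\le C\ep .
\end{equation}
We claim that
\begin{equation}\label{low}
\|\vp^\ell(T)\|_2+\|u^\ell(T)-v_0(T)\|_2\le C\ep .
\end{equation}
Indeed, $u=q-au$, and so
\begin{equation*}
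\left\{\begin{aligned}
&\partial_tn+\dv q=\dv((a-n)u),\\
&\partial_tq-Lq+\bar K\nabla n=-L(au)-\nabla(\vp-\bar Kn)-\dv(\rho u\otimes u).
\end{aligned}\right.
\end{equation*}
On $[0,T]$, \eqref{alg} and \eqref{L4} give
\[
\|\vp-\bar Kn\|_2\le C\ep,\qquad \|(au,nu)\|_2\le C\ep t^{-1/2}.
\]
By Lemma \ref{carl} and \eqref{L4}, $\|W_{T,0}*Z(T)\|_2\le C\|\cD_T\|_4^2\le C\ep^2$.

The semigroup generated by the left-hand side has a smooth symbol. After composition with $\chi(D)$, its kernel and the derivatives of that kernel up to order two are bounded by $CW_{T,0}$ for $t\le T$. So the Duhamel term in $(n,q)^\ell(T)$ is $O(\ep)$ in $L^2$. The same holds for the free evolution of $(n_0,\mathbb Qq_0)^\ell$. The free evolution of $(0,\mathbb Pq_0^\ell)$ is $(0,v_0)$. This proves \eqref{low}.

\subsection{High-frequency estimates}
Consider the linear system
\begin{equation}\label{ac}
\partial_t\pi_2+\bar K\dv v_2=0,\qquad \partial_tv_2-Lv_2+\nabla\pi_2=g .
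\end{equation}
Suppose that $g=0$ and that the data are $(0,f)$, with $\hat f$ supported in $\operatorname{supp}(1-\chi)$. Then for $1\le s\le2$
\begin{equation}\label{semi}
\|(\pi_2,v_2)(t)\|_{W^{1,4}}+t^{1-s/2}\|\nabla^2v_2(t)\|_4\le Ce^{-ct}\|(1-\Delta)^{s/2}f\|_4 .
\end{equation}
To see this, note that $\mathbb Pv_2$ solves the heat equation, while
\[
\widehat{\mathbb Qv_2}=\frac{\lambda_+e^{\lambda_+t}-\lambda_-e^{\lambda_-t}}{\lambda_+-\lambda_-}\widehat{\mathbb Qf},\qquad \hat\pi_2=-i\bar K\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-}\,\xi\cdot\hat f .
\]
Here $\lambda_\pm$ are the roots of $z^2+\nu|\xi|^2z+\bar K|\xi|^2$. On compact annuli these symbols are smooth and decay exponentially in $t$, together with their derivatives. For large $|\xi|$, the functions $\lambda_++\bar K/\nu$ and $\lambda_-+\nu|\xi|^2$ are symbols of order $-2$ and $0$. Mikhlin's theorem gives \eqref{semi}.

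The pressure has no uniform regularity, so we let its rough part be transported by $u$. Let $\beta=\bar K/\nu$, and for $t\ge T$ define
\[
D_t\pi_1+\beta\pi_1=0,\qquad \pi_1(T)=\vp(T)\mathbf 1_{\{|\vp(T)|\le\ep\}},\qquad v_1=\nu^{-1}\nabla\Delta^{-1}\pi_1^h .
\]
The field $v_1$ is the usual correction in the effective velocity \cite{Has}. By \eqref{L4} and \eqref{transp},
\begin{equation}\label{pi1}
\|(\vp-\pi_1)(T)\|_2\le\ep^{-1}\|\vp(T)\|_4^2\le C\ep,\qquad \|\pi_1\|_{L^4\cap L^\infty}+\|v_1\|_{W^{1,4}}\le C\ep e^{-\beta t}.
\end{equation}

Let $(\pi_2,v_2)$ solve \eqref{ac} for $t\ge T$, with $g=\beta v_1$, $\pi_2(T)=0$ and $v_2(T)=L^{-1}(\rho\dot u)^h(T)$. By \eqref{H1} and \eqref{L4}, $\|\av{\rho\dot u(T)}_{2,R}\|_4\le C\ep$. The kernel of $(1-\Delta)^{-3/8}$ belongs to $L^{4/3}$ and decays exponentially. So Young's inequality on unit squares gives $\|(1-\Delta)^{5/8}v_2(T)\|_4\le C\ep$. We apply \eqref{semi} with $s=\frac54$ to the data and with $s=1$ to the source.

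Set
\[
\pi=\pi_1^h+\pi_2,\qquad v'=v_1+v_2,\qquad v=v_0+v' .
\]
Since $Lv_1=\nabla\pi_1^h$ and $\bar K\dv v_1=\beta\pi_1^h$, the errors in Lemma \ref{rel} are
\[
g_1=(u\cdot\nabla\pi_1)^\ell+u\cdot\nabla(\pi_2-\pi_1^\ell),\qquad g_2=\partial_tv_1+\beta v_1=-\nu^{-1}\nabla\Delta^{-1}(u\cdot\nabla\pi_1)^h .
\]
The $H^{-1}$ norm of $u\cdot\nabla\pi_1=\dv(\pi_1u)-\pi_1\dv u$ is at most $C\|\pi_1\|_4\|u\|_{W^{1,4}}$. Altogether,
\begin{equation}\label{comp}
\begin{gathered}
\|\pi\|_{L^4\cap L^\infty}+\|v'\|_{W^{1,4}}+\|(g_1,g_2)\|_2\le C\ep e^{-ct},\\
\|\partial_tv'\|_{L^2+L^4}\le C\ep(t-T)^{-3/8}e^{-ct}.
\end{gathered}
\end{equation}
At $t=T$ we have $\vp^h-\pi=(\vp-\pi_1)^h$. By the momentum equation, also $u^h-v'=\nu^{-1}\nabla\Delta^{-1}(\vp-\pi_1)^h$ at that time. Hence \eqref{low} and \eqref{pi1} give
\begin{equation}\label{ET}
\cE(T)\le C\ep^2,\qquad\text{where}\quad\cE=\int e\,dx\approx\|\sqrt\rho\,\tilde u\|_2^2+\|\tilde\vp\|_2^2 .
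\end{equation}

\subsection{The energy estimate}
We prove that in both cases
\begin{equation}\label{en}
\sup_{[T,T_2]}\cE+\int_T^{T_2}\|\nabla\tilde u\|_2^2\,dt\le C\ep^2 .
\end{equation}

\emph{Case} (i). The right side of \eqref{re} vanishes, and only the behaviour at $t=0$ needs attention. Lemma \ref{carl} with $f=q_0$ and $G=0$ gives $\int Z(\tau)W\le C\tau\|q_0\|_W^2+C\tau^2$. Integrate against $e^{-\eta|z|}dz$ with $0<\eta\le1$, divide by $\tau$, and let $\tau\to0$. This gives
\[
\liminf_{t\to0}\int\big(\tfrac12\rho|u|^2+H\big)e^{-\eta|x|}dx\le C\ep^2 .
\]
Now integrate \eqref{re} against $e^{-\eta|x|}$. After absorbing part of the dissipation, the flux contributes at most $C'\eta(1+\|u\|_\infty)$ times the weighted energy. Here $C'$ depends on the solution on $[0,T_2]$ but not on $\eta$. Gronwall's lemma and the limit $\eta\to0$ give \eqref{en}.

\emph{Case} (ii). Integrate \eqref{re} over $\R^2$, and write
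\[
\rho u\cdot\nabla v=\rho u\cdot\nabla v'+(v'+av)\cdot\nabla v_0+(v_0+\tilde u)\cdot\nabla v_0+a\tilde u\cdot\nabla v_0 .
\]
Let $h=t^{-5/4}+(t-T)^{-3/8}e^{-ct}$, which belongs to $L^1\cap L^2(T,\infty)$. We use \eqref{alg}, \eqref{v0}, \eqref{comp} and $\|a\|_{L^4\cap L^\infty}\le C$. Apart from the last two terms of this splitting, the right side of \eqref{re} contributes at most
\[
C\ep h\big(\|\tilde\vp\|_2+\|\tilde u\|_2\big).
\]
We integrate by parts in the first of the two remaining terms. Together they contribute at most
\[
C\|v_0\|_4\big(\|v_0\|_4+\|\tilde u\|_4\big)\|\nabla\tilde u\|_2+C\ep t^{-1}\|\tilde u\|_4\|\tilde u\|_2 .
\]
Now use $\|\tilde u\|_4^2\le C\|\tilde u\|_2\|\nabla\tilde u\|_2$, \eqref{poin2} and Young's inequality. For small $\ep$,
\[
\cE'+\tfrac\kappa2\|\nabla\tilde u\|_2^2\le C\big(h+h^2+\|v_0\|_4^4\big)(\cE+\ep^2)+C\|v_0\|_4^4 .
\]
With \eqref{ET} and \eqref{v0}, this gives \eqref{en}.

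Since $\cE$ is not known in advance to be finite, this computation is first made with the weight $e^{-\eta|x|}$. In the weighted norms, this adds at most $C\eta(\cE+\|\nabla\tilde u\|_2^2+\ep^2)$ to the right side. We apply Gronwall's lemma on $[T,T_2]$ and then let $\eta\to0$.

\subsection{Proof of Theorem \ref{main}}
For $t\in[T,T_2]$ let $I_t=[t-\frac34T,t]$ and
\[
\alpha(t)=\|u\|_{L^2(I_t;L^4)},\qquad \Phi(t)=\sup_{I_t}\|\vp\|_4 .
\]
By \eqref{L4}, \eqref{poin2}, \eqref{en} and the bounds on $v$, we have $\alpha\le C\ep$. In Lemma \ref{hoff} with $t_*=t$,
\begin{equation}\label{Hlarge}
\|\cH\|_4\le C\big(\alpha(t)+\Phi(t)\big).
\end{equation}
By \eqref{eq},
\[
\nu\frac d{dt}\int\vp^4dx=-\int(4K-\vp)\vp^3(\vp+F)\,dx,\qquad \bar\Pi\le4K-\vp\le C .
\]
Hence
\begin{equation}\label{damp}
\frac d{dt}\|\vp\|_4+c\|\vp\|_4\le C\|F\|_4 .
\end{equation}
Let $j_r$ be a mollifier supported in $B(0,r)$, $r\le R$. Then $|F-j_r*F|\le Cr^{1/5}\cN$ and $\|j_r*F\|_4\le C_r\|u\|_4+\|j_r*\vp\|_4$. So \eqref{H1} and \eqref{Hlarge} give
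\begin{equation}\label{F4}
\int_{t-T/2}^t\|F\|_4\,ds\le Cr^{1/5}\Phi(t)+C_r\alpha(t)+\sup_{I_t}\|j_r*\vp\|_4 .
\end{equation}
The last term is at most $C_r\ep$. Before time $T$ this follows from \eqref{L4}, and afterwards from $\vp=\tilde\vp+\pi$ and \eqref{en}.

Choosing $r$ small, we deduce from \eqref{damp} and \eqref{F4} that $\Phi\le C\ep$ on $[T,T_2]$. Then $\|\cH\|_4\le C\ep$. By \eqref{H2}, $\|u\|_{W^{1,4}}\le C\ep$. By \eqref{H1} and Lemma \ref{press} with $h=T/2$, we have $\Pi\le2C_0/T$ on $[T,T_2]$. For small $c_0$ these bounds improve \eqref{boot2}, so they hold up to $T^*$. Lemma \ref{cont} gives $T^*=\infty$, and \eqref{bound} follows.

It remains to prove the decay. By \eqref{en} and the decay of $v$, we have $\alpha(t)\to0$ and $\|\nabla u\|_{L^2(I_t;L^2+L^4)}\to0$ as $t\to\infty$. Fix $r$. The equation
\[
\partial_t\vp=-\dv(\vp u)-(K-\vp)\dv u
\]
shows that the oscillation in time of $\nabla j_r*\vp$ over $I_t$ tends to $0$ in $L^\infty$. The equation
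\[
\nabla\vp=Lu-\partial_tq-\dv(\rho u\otimes u)
\]
shows that its average against a smooth bump function on $I_t$ also tends to $0$ in $L^\infty$. Hence $\|\nabla j_r*\vp(t)\|_\infty\to0$. Since $\|\pi(t)\|_4\to0$ and
\[
\|j_r*\tilde\vp\|_4\le C\|\tilde\vp\|_2^{3/4}\|\nabla j_r*\tilde\vp\|_\infty^{1/4},
\]
we get $\|j_r*\vp(t)\|_4\to0$.

Now \eqref{damp} and \eqref{F4} give $\limsup\Phi\le Cr^{1/5}\limsup\Phi$. Taking $r$ small, we find $\Phi(t)\to0$. By \eqref{Hlarge} and \eqref{H2}, also $\|u(t)\|_{W^{1,4}}\to0$. \qed

\section{The proof of Proposition \ref{counter}}\label{s6}

Let $\{\chi>0\}=B(0,r_0)$. The field $V=\delta\nabla^\perp e^{\mu t\Delta}e^{-|x|^2}$ solves the incompressible Navier--Stokes equations, with a radial Schwartz pressure $P$. The inverse $Y$ of its time-one flow preserves area and is not a rigid motion. So there are $x_0$ and $\xi_0$ with
\[
|DY(x_0)^\top\xi_0|<r_0<|\xi_0| .
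\]
Take a real $g\in C_c^\infty$ with $g(Y(x_0))\ne0$. For large $R$, put $(v,\pi)=(R^{-1}V,R^{-2}P)(t/R^2,x/R)$ and
\[
u_0=v(0),\qquad a_0=R^{-2/p}g(x/R)\cos(\xi_0\cdot x),\qquad b_0=-\gamma Aa_0 .
\]
Since $|\xi_0|>r_0$, we have $\|a_0^\ell\|_{\dot B^0_{2,1}}\to0$ as $R\to\infty$. So if $\delta$, and then $g$, are small, we have $\mathcal X_0\le c$ for all large $R$. By Remark \ref{contain} the solutions are global, and $\|a\|_4\le C$ by \eqref{a4}. They also belong to the class of Proposition \ref{local} with $p=2$.

Suppose that $\int_0^\infty\|\nabla u\|_\infty dt$ stays bounded as $R\to\infty$. Then $\rho^{\pm1}$ and $m$ are uniformly bounded. In \eqref{re} we have $\dv v=0$, $g_1=\partial_t\pi+\tilde u\cdot\nabla\pi$, and
\[
g_2+a\,\partial_tv+\rho u\cdot\nabla v=a(\partial_tv+v\cdot\nabla v)+\rho\tilde u\cdot\nabla v .
\]
Thus on $[0,R^2]$
\[
\cE'+\kappa\|\nabla\tilde u\|_2^2\le CR^{-2}\cE+CR^{-5/2}\cE^{1/2}.
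\]
Also $\cE(0)\to0$, because $\|\vp_0\|_2\le C\|a_0\|_4^2\le CR^{1-4/p}$ and $\|\pi(0)\|_2\le CR^{-1}$.

Hence $Ru(R^2t,Rx)$ converges to $V$ in $L^2(0,1;H^1)$, and its gradient is bounded in $L^1(0,1;L^\infty)$. Let $Y_R$ be the inverse of its time-one flow. Apply Gronwall's lemma to the flow and to its differential. It shows that the $Y_R$ are uniformly bi-Lipschitz, that $Y_R\to Y$ uniformly, and that $DY_R\to DY$ in $L^2_{loc}$.

The function $a-b=\rho-m$ solves the continuity equation. So
\[
(a-b)(R^2,Rx)=(1+\gamma A)R^{-2/p}\,g(Y_R)\det DY_R\,\cos\phi_R,\qquad \phi_R=R\,\xi_0\cdot Y_R .
\]
Let $\xi(x)=DY(x)^\top\xi_0$, which never vanishes. For each $h\in\R^2$,
\begin{equation}\label{phase}
\phi_R(x-h/R)-\phi_R(x)\to-h\cdot\xi(x)\quad\text{in }L^2_{loc}.
\end{equation}
Integrating in $h$ against the kernel of $\chi(D)$, we obtain
\[
(a-b)^\ell(R^2,Rx)=(1+\gamma A)R^{-2/p}\big(\chi(\xi(x))\,g(Y(x))\cos\phi_R(x)+o_{L^2}(1)\big).
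\]
By \eqref{phase}, any weak limit $f$ of $e^{2i\phi_R}$ satisfies $f=e^{-2ih\cdot\xi}f$ for all $h$, so $f=0$. Thus $\cos^2\phi_R\rightharpoonup\frac12$. Since $\chi(\xi)\,g(Y)\ne0$ near $x_0$, we conclude that
\[
\|(a-b)^\ell(R^2)\|_2\ge c'R^{1-2/p}\to\infty
\]
for some $c'>0$. \qed

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Cal} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc. 318 (1990).
\bibitem{CD} F. Charve, R. Danchin, A global existence result for the compressible Navier--Stokes equations in the critical $L^p$ framework, Arch. Ration. Mech. Anal. 198 (2010).
\bibitem{CMZ} Q. Chen, C. Miao, Z. Zhang, Global well-posedness for compressible Navier--Stokes equations with highly oscillating initial velocity, Comm. Pure Appl. Math. 63 (2010).
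\bibitem{CG} R. Chen, Z. Guo, Heat-wave semigroup estimates and the compressible Navier--Stokes equations, arXiv:2611.22127.
\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, Invent. Math. 141 (2000).
\bibitem{D14} R. Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, Ann. Inst. Fourier 64 (2014).
\bibitem{DV} R. Danchin, I. Vasilyev, Density-dependent incompressible Navier--Stokes equations in critical tent spaces, arXiv:2305.09027.
\bibitem{DWZ} B. Dong, J. Wu, X. Zhai, Global small solutions to a special $2\frac12$-D compressible viscous non-resistive MHD system, arXiv:2109.03613.
\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, J. Math. Fluid Mech. 14 (2012).
\bibitem{GSY} Z. Guo, Z. Song, M. Yang, Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space, arXiv:2509.17005.
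\bibitem{Haj} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996).
\bibitem{Has} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011).
\bibitem{Has2} B. Haspot, Global $bmo^{-1}(\R^N)$ radially symmetric solution for compressible Navier--Stokes equations with initial density in $L^\infty(\R^N)$, arXiv:1901.03143.
\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995).
\bibitem{HNS} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, Solutions of the 3D inhomogeneous incompressible Navier--Stokes system with initial velocity in $VMO^{-1}$, arXiv:2606.20207.
\bibitem{KT} H. Koch, D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001).
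\bibitem{KW} H. Kozono, H. Wadade, Remarks on Gagliardo--Nirenberg type inequality with critical Sobolev space and BMO, Math. Z. 259 (2008).
\bibitem{LLY} J. Li, B. L\"u, B. Yuan, Global well-posedness and large time asymptotic behavior of strong solutions to the compressible viscous non-resistive MHD equations with vacuum, arXiv:2610.37078.
\bibitem{LS} B. L\"u, X. Song, Global well-posedness of two-dimensional compressible Navier--Stokes equations with vacuum under a scaling-invariant smallness condition, arXiv:2611.22325.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Vis} M. Vishik, Hydrodynamics in Besov spaces, Arch. Ration. Mech. Anal. 145 (1998).
\bibitem{WW} H. Wen, J. Wu, Global strong solutions to isentropic compressible Navier--Stokes equations under a scaling-invariant smallness condition in $\R^2$, arXiv:2611.22324.
\bibitem{WuWu} J. Wu, Y. Wu, Global small solutions to the compressible 2D magnetohydrodynamic system without magnetic diffusion, Adv. Math. 310 (2017).
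\bibitem{XZ} L. Xu, X. Zhong, Scaling-invariant conditions for two-dimensional compressible Navier--Stokes equations, arXiv:2611.30606.
\bibitem{ZZ} X. Zhai, S. Zhang, Global well-posedness and large-time behavior for a special $2\frac12$D full compressible viscous non-resistive MHD system, arXiv:2408.07515.
\bibitem{Zhu} Y. Zhu, Global well-posedness of 2D non-resistive compressible MHD system, arXiv:2605.22741.
\end{thebibliography}

\end{document}
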